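\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\coker}{coker}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[teo]{Remark}

\begin{document}

\title[Vanishing homology formulas]{Vanishing homology formulas for map-germs of any corank and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58K60; Secondary 32S30, 14C17, 14C05}
\keywords{Singularities of mappings, vanishing homology, multiple points, Hilbert schemes, characteristic classes}

\begin{abstract}
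We compute every Betti number of the image of a stable perturbation of an $\A$-finite map-germ $(\C^n,0)\to(\C^p,0)$, for all nice dimensions $n<p$ and in any corank. For arbitrary germs we prove a formula of L\^e--Greuel type, which uses neither a perturbation nor an unfolding. For weighted-homogeneous germs we obtain a finite sum in the weights and degrees. Both follow from a closed expression for the Segre--MacPherson classes of the multiple point loci of stable maps. For $n\geq p$, the method gives the discriminant Milnor number and the $\A_e$-codimension in terms of weights and degrees.
\end{abstract}

\maketitle

\section{Introduction}

In Mather's nice dimensions, an $\A$-finite map-germ $F\colon(\C^n,0)\to(\C^p,0)$ can be perturbed to a stable map $F_t$. If $n<p$, the image of $F_t$ plays the role of the Milnor fibre. Its rational homology is described by numbers $b_2(F),b_3(F),\dots$, where $b_k(F)$ is the rank of the alternating homology of the space of $k$-fold points of $F_t$. For $p=n+1$ their sum is the \emph{image Milnor number} $\mu_I$. For $n\geq p$ one uses the discriminant instead of the image, and obtains the \emph{discriminant Milnor number} $\mu_\Delta$.

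In corank one the multiple point spaces of $F$ are isolated complete intersection singularities, and Goryunov and Mond \cite{GM} computed the $b_k$ from this structure. In higher corank that structure is lost. The number $\mu_I$ is known to be the multiplicity of a module built from a stable unfolding \cite{FNP}, but the formulas in terms of the germ itself mostly concern weighted-homogeneous germs with $p=n+1$. They are due to Mond \cite{Mond} for $n=2$, to Ohmoto \cite{Ohmoto} for $n=3$, and to Pallar\'es and Pe\~nafort \cite{PP} for $n=4,5$. Ohmoto reduced the problem to a universal characteristic class, the Segre--MacPherson class of the image of a stable map, and its first coefficients were found in \cite{PP} by interpolation from examples. Koncki and Rim\'anyi \cite{KR} have since proved a structure theorem for such classes, together with an interpolation algorithm that computes them degree by degree. This gives $\mu_I$ for weighted-homogeneous germs with $n\leq 14$.

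Here we identify the classes of the image and of all multiple point loci directly, for every codimension $p-n\geq 1$ (Theorem \ref{ThmClass}). From this we obtain each $b_k(F)$, in all nice dimensions and any corank. Theorem \ref{ThmWeights} gives it in terms of weights and degrees. Theorem \ref{ThmGeneral} needs no homogeneity, and gives it as an alternating sum of dimensions of vector spaces attached to $F$ alone. The lack of a description of $\mu_I$ by vector spaces was the starting point of \cite{PP}. Theorem \ref{ThmDisc} covers the remaining dimensions $n\geq p$.

The method is as follows. Let $f$ be a stable map. The sets of $k$ distinct points in a fibre of $f$ form a manifold, which we complete by admitting subschemes of length $k$. The completion may be very singular. However, Mather's infinitesimal criterion for stability implies that the tangent bundle extends to a vector bundle on it. The Euler vector field of a stable singularity gives a section of this bundle, and \emph{this section never vanishes at a non-reduced subscheme}. So the added points contribute nothing to the Poincar\'e--Hopf count, and we need no information on their singularities.

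Several earlier ideas enter here. Hilbert schemes of fibres were introduced in multiple point theory by Kleiman \cite{Kleiman}, and B\'erczi and Szenes \cite{BS} study fundamental classes of multiple point loci through tautological integrals. Stapleton \cite{Stapleton} showed that, on the Hilbert scheme of points of a surface, the tautological bundle of the tangent bundle consists of the vector fields tangent to the boundary. That logarithmic tangent bundles compute Chern--Schwartz--MacPherson classes is due to Aluffi \cite{Aluffi} for normal crossing divisors and to Liao \cite{Liao} for locally weighted-homogeneous free divisors. Proposition \ref{Criterion} is a version of this principle for singular spaces.

\section{Formulas for $b_k$ and $\mu_\Delta$}\label{SecResults}

In this section we state the results. The proofs are in Sections \ref{SecClasses} and \ref{SecProofs}.

Throughout, $(n,p)$ are nice dimensions, and ``stable'' means locally stable. We use this hypothesis only through the following facts \cite{Mather,MNB}. Every $\A$-finite germ has a stabilisation $F_t$. The stable types give a locally finite Whitney stratification of the target of a stable map, and every tangent vector to a stratum is the value of a liftable vector field. Finally, every stable multi-germ is weighted-homogeneous, with positive weights, in suitable coordinates.

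For $n<p$ we write
\[\ell=p-n,\qquad n_k=p-k\ell .\]
Thus $n_k$ is the dimension of the multiple point space $D^k(F_t)$. We work over $K=\{\rho\leq\varepsilon\}\subset\C^p$, where $\rho\geq0$ is a real analytic function with an isolated zero at the origin and $0<|t|\ll\varepsilon\ll1$. Let $X_t\subset K$ be the image of $F_t$.

Let $k\geq2$ and $n_k\geq0$. By a theorem of Houston \cite[Theorem 4.6]{Houston}, the alternating homology of $D^k(F_t)$ is concentrated in degree $n_k$. Its rank is $b_k(F)$. The image computing spectral sequence \cite{GM} then degenerates, and
\[\dim\widetilde H_i(X_t;\Q)=\sum_{n_k+k-1=i}b_k(F).\]
Hence $\mu_I=\sum_k b_k$ if $\ell=1$, while for $\ell\geq2$ each $b_k$ is a Betti number of $X_t$.

For a finite map $f$, put $\nu_f(y)=\#f^{-1}(y)$. The alternating cohomology of $D^k(F_t)$ is the cohomology of the sheaf $\bigwedge^k F_{t*}\Q$ (see \cite{GM}), so
\begin{equation}\label{EqEuler}
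(-1)^{n_k}b_k(F)=\chi\Big(K,\binom{\nu_{F_t}}{k}\Big),
\end{equation}
where $\chi(K,\alpha)$ is the Euler characteristic of $K$ weighted by $\alpha$.

We write a germ of corank $r$ in the normal form
\[F(z,u)=(f(z,u),u),\qquad z\in\C^r,\quad u\in\C^{n-r},\quad f(z,u)\in\C^{r+\ell},\]
and take its stabilisations in the same form. For a complex manifold $M$, let $M^{[k]}$ be the closure of the set of reduced subschemes in the Hilbert scheme (Douady space) of subschemes $Z\subset M$ of length $k$. A vector bundle $V$ on $M$ gives a \emph{tautological bundle} $V^{[k]}$ on $M^{[k]}$, with fibres $H^0(Z,V|_Z)$.

\subsection*{Weighted-homogeneous germs}
Let $w=(w_1,\dots,w_r)$ be the weights of $z$, and let $d_1,\dots,d_p$ be the degrees of the components of $F$, the first $r+\ell$ being those of $f$. All are positive integers.

Monomial ideals $I_\lambda\subset\C[z]$ of colength $k$ correspond to \emph{staircases} $\lambda=\{\gamma\in\mathbb N^r: z^\gamma\notin I_\lambda\}$ with $k$ elements. Let $m_\lambda(w)$ be the equivariant multiplicity \cite{Brion} of $(\C^r)^{[k]}$ at $I_\lambda$. It is a rational function of $w$ which does not depend on $F$, $n$ or $p$. At a smooth point it is the inverse of the product of the tangent weights. Set
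\[C_\lambda(a)=\prod_{i=1}^p(1+d_ia)\ \prod_{\gamma\in\lambda}\frac{\prod_{i=1}^r\big(1+(w_i-\gamma\cdot w)a\big)}{\prod_{j=1}^{r+\ell}\big(1+(d_j-\gamma\cdot w)a\big)},\]
and write $[\,\cdot\,]_m$ for the coefficient of $a^m$ in a power series.

\begin{teo}\label{ThmWeights}
Let $F\colon(\C^n,0)\to(\C^p,0)$, with $n<p$, be weighted-homogeneous and $\A$-finite. For $k\geq2$ and $n_k\geq0$,
\[b_k(F)=\frac{(-1)^{n_k}}{d_1\cdots d_p}\sum_{|\lambda|=k}m_\lambda(w)\,\big[C_\lambda(a)\big]_{n_k}\prod_{\gamma\in\lambda}\prod_{j=1}^{r+\ell}(d_j-\gamma\cdot w).\]
\end{teo}

The sum is formed with $w$ and $d$ as independent variables. It is a Laurent polynomial, which is then evaluated at the weights and degrees of $F$.

If $r\leq2$ or $k\leq3$, the Hilbert scheme is smooth, with tangent space $\operatorname{Hom}(I_\lambda,\C[z]/I_\lambda)$, and the formula is completely explicit. For $r=1$ there is a single term, with $m_\lambda=1/(k!\,w_1^k)$. For $r=2$, let $h_i(\gamma)$ be the number of elements of $\lambda$ that follow $\gamma$ in the $i$-th coordinate direction. By \cite{ES},
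\begin{equation}\label{EqPlane}
m_\lambda^{-1}=\prod_{\gamma\in\lambda}\big((h_1(\gamma)+1)w_1-h_2(\gamma)w_2\big)\big((h_2(\gamma)+1)w_2-h_1(\gamma)w_1\big).
\end{equation}

\subsection*{Arbitrary germs}
Now let $F$ be any $\A$-finite germ with $n<p$. By finite determinacy we may take it to be polynomial. We write points of $\C^p=\C^{r+\ell}\times\C^{n-r}$ as $y=(y',u)$, and tangent vectors as $v=(v',v'')$.

Let $L\subset\C^p$ be an affine subspace. On $W_L=(\C^r)^{[k]}\times L$ we consider the bundles
\[A=TL\oplus(\OO^r)^{[k]},\qquad B=(\OO^{r+\ell})^{[k]},\]
the section $s$ of $B$, and the morphism $D\colon A\to B$, given at $(Z,y)$ by
\[s=\big(f(\cdot,u)-y'\big)\big|_Z,\qquad D(v,\xi)=\big(\partial_zf\cdot\xi+\partial_uf\cdot v''-v'\big)\big|_Z .\]
Let $P_L\to W_L$ be the bundle of lines $[\beta:c]$ in $B^\vee\oplus\C$. A $(1,0)$-form $\omega$ on $L$ defines a section
\[\Phi(L,\omega)=(s,\ \beta\circ D+c\,\omega)\quad\text{of}\quad B\oplus A^\vee(1)\]
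over $P_L$. The rank of this bundle is the dimension of $P_L$.

Choose generic linear forms $g_1,g_2,\dots$ on $\C^p$, and put $L_j=\{g_1=\dots=g_j=0\}$, with $L_0=\C^p$. Let $\mathcal K_j^\bullet$ be the Koszul complex of $\Phi(L_j,dg_{j+1})$, on a small neighbourhood of the compact subset of $P_{L_j}$ where $y=0$ and $Z$ is supported at $0$.

\begin{teo}\label{ThmGeneral}
Let $F\colon(\C^n,0)\to(\C^p,0)$, with $n<p$, be $\A$-finite, and let $k\geq2$ and $n_k\geq0$. For $0\le j\le n_k$ the hypercohomology of $\mathcal K_j^\bullet$ is finite-dimensional, and
\[b_k(F)=\sum_{j=0}^{n_k}\sum_i(-1)^{i+j}\dim_\C\mathbb H^i(\mathcal K_j^\bullet).\]
\end{teo}

\subsection*{Discriminants}
For $n\geq p$, the discriminant of $F_t$ is a wedge of $\mu_\Delta(F)$ spheres of dimension $p-1$, up to homotopy. If $F$ is weighted-homogeneous, then $\mu_\Delta(F)=\A_e\text{-codim}(F)$ \cite{DM}. Now let $w_1,\dots,w_n$ be the weights of all the source variables. We write $E_i$ for the elementary symmetric functions of the $\tau^{-w_j}$, and $H_i$ for the complete symmetric functions of the $\tau^{d_j}$. Put
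\[R(\tau)=\sum_{j=1}^p\tau^{-d_j}-E_1+\tau^{d_1+\dots+d_p}\sum_{i=0}^{n-p-1}(-1)^iE_{p+1+i}H_i .\]

\begin{teo}\label{ThmDisc}
Let $F\colon(\C^n,0)\to(\C^p,0)$, with $n\geq p$, be singular, weighted-homogeneous and $\A$-finite. Then
\[\sum_{j=1}^p\tau^{-d_j}-R(\tau)\,\frac{\prod_{j=1}^p(1-\tau^{d_j})}{\prod_{j=1}^n(1-\tau^{w_j})}\]
is a Laurent polynomial $\sum_eq_e\tau^e$, and
\[\mu_\Delta(F)=\A_e\text{\rm-codim}(F)=\frac1{d_1\cdots d_p}\Big[\prod_e(1+ea)^{q_e}\Big]_p .\]
\end{teo}

Formulas for $n=p=2$ and $n=p=3$ are due to Gaffney and Mond \cite{GaM} and to Ohmoto \cite{Ohmoto}. Damon \cite{Damon} expresses such numbers through the degrees of the logarithmic vector fields of a free divisor. Theorem \ref{ThmDisc} is close to his result, and eliminates those degrees.

\subsection*{Characteristic classes}
Let $f\colon M^n\to Y^p$ be a finite stable holomorphic map, with $n<p$. Let $C_k(f)\subset M^{[k]}\times Y$ consist of the pairs $(Z,y)$ where $Z$ is a set of $k$ distinct points of $f^{-1}(y)$. Let $H_k(f)$ be its closure, and $h_k\colon H_k(f)\to Y$ the projection, which is proper. We write $c_*$ for MacPherson's transformation and $s^{\rm SM}(\alpha)=c(TY)^{-1}\cap c_*(\alpha)$.

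\begin{teo}\label{ThmClass}
For every $k\geq1$,
\[s^{\rm SM}\binom{\nu_f}{k}=h_{k*}\left(\frac{c\big(TM^{[k]}\big)}{c\big((f^*TY)^{[k]}\big)}\cap[H_k(f)]\right).\]
\end{teo}

Call this class $S_k$. By inclusion and exclusion, the Segre--MacPherson class of the image of $f$ is $\sum_{k\geq1}(-1)^{k-1}S_k$. That of the set of points with exactly $j\geq 1$ preimages is $\sum_{k\geq j}(-1)^{k-j}\binom kjS_k$.

\begin{re}
For $r\geq3$ and $k\geq4$ we do not give closed expressions for the universal coefficients $m_\lambda$ at singular points. They have to be computed once, from the local equations of $(\C^r)^{[k]}$. Also, Theorem \ref{ThmGeneral} gives an alternating sum and not the dimension of a single space, and we make no claim about Mond's conjecture $\A_e\text{-codim}\leq\mu_I$.
\end{re}

\section{Characteristic classes of multiple point loci}\label{SecClasses}

We recall the index formulas that we need, derive from them a general criterion, and apply it to $H_k(f)$.

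\subsection*{Characteristic cycles and Euler numbers}
Let $\sigma$ be a continuous section of a complex vector bundle of rank $m$, on a reduced complex space of pure dimension $m$. If its zero set is compact, we write $\Eul(\sigma)$ for the value of $\sigma^*(\text{Thom class})$ on the fundamental class. This number is invariant under homotopies whose total zero set is compact. If the space is proper over $Y$, the set $K\subset Y$ is compact and $\sigma$ has no zeros over $\partial K$, we write $\Eul(\sigma;K)$ for the contribution of the zeros over $K$.

Let $Y$ be a complex manifold of dimension $p$. The \emph{characteristic cycle} is the isomorphism $\CC$ from constructible functions on $Y$ to conic Lagrangian cycles in $T^*Y$ that takes the Euler obstruction of a subvariety $V$ to $(-1)^{\dim V}[T_V^*Y]$. Let $\omega$ be a continuous $(1,0)$-form whose graph misses the support of $\CC(\alpha)$ over $\partial K$. We write $I(\alpha,\omega;K)$ for the intersection number of $\CC(\alpha)$ with this graph over $K$. That is, it is the Euler number of the section $(y,\eta)\mapsto\eta-\omega(y)$ on the cycle $\CC(\alpha)$.

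We use three standard facts. See \cite[Chapter IX]{KS} and \cite{Sabbah} for the first two, and \cite{Sabbah,Kennedy} for the third.
\begin{enumerate}
\item[(I1)] If $\rho$ is real analytic, $K=\{\rho\leq\varepsilon\}$ is compact and $\partial\rho$ misses $\CC(\alpha)$ over $\{\rho=\varepsilon\}$, then $\chi(K,\alpha)=I(\alpha,\partial\rho;K)$.
\item[(I2)] If a holomorphic function $g$ has an isolated stratified critical point at $y$, with Milnor fibre $G_y$, then the contribution of $y$ to $I(\alpha,dg;K)$ is $\alpha(y)-\chi(G_y,\alpha)$.
\item[(I3)] $\sum_j(-1)^jc_j(\alpha)=c(T^*Y)\cap s(\CC(\alpha))$, where $c_j(\alpha)$ is the part of $c_*(\alpha)$ of dimension $j$, and $s$ is the Segre class of a cone.
\end{enumerate}

\begin{propo}\label{Criterion}
Let $H$ be a reduced complex space of pure dimension $m\leq p$, and $h\colon H\to Y$ a proper map. Let $\T$ be a holomorphic vector bundle of rank $m$ on $H$, with a morphism $\pi\colon\T\to h^*TY$. Assume the following.
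\begin{enumerate}
\item[(a)] There is a locally finite analytic stratification of $Y$ such that, at each $x\in H$, the image of $\pi$ contains the tangent space to the stratum through $h(x)$.
\item[(b)] Each $y\in Y$ is the centre of a coordinate neighbourhood $U$, with a holomorphic section $\mathbf e_y$ of $\T$ over $h^{-1}(U)$, such that $\pi(\mathbf e_y)=\sum_i\delta_iy_i\partial/\partial y_i$ for some positive integers $\delta_i$.
\end{enumerate}
Then the function $\alpha(y)=\Eul(\mathbf e_y)$ is constructible, and
\[c_*(\alpha)=h_*\big(c(\T)\cap[H]\big).\]
Moreover, if the section $\omega\circ\pi$ of $\T^\vee$ has no zeros over $\partial K$, then $\omega$ misses $\CC(\alpha)$ over $\partial K$, and
\begin{equation}\label{EqIndex}
I(\alpha,\omega;K)=(-1)^m\Eul(\omega\circ\pi;K).
\end{equation}
\end{propo}

\begin{proof}
The total space of $h^*T^*Y$ has dimension $m+p$. On it, $\sigma(x,\eta)=\eta\circ\pi_x$ is a section of the pull-back of $\T^\vee$. By (a), the proper map $h^*T^*Y\to T^*Y$ sends the zero set of $\sigma$ into the union of the conormal bundles of the strata, which has dimension $p$. The localised top Chern class of $\sigma$ also has dimension $p$, so its direct image is a conic Lagrangian cycle $\Lambda$. Define the constructible function $\alpha'$ by $\CC(\alpha')=(-1)^m\Lambda$.

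We first prove the assertions for $\alpha'$. The one on supports holds by construction. To obtain (\ref{EqIndex}), compute the Euler number of the section $(\sigma,\eta-\omega)$ on $h^*T^*Y$ in two ways. Applying the Thom class of $\sigma$ first, and using the projection formula, gives the intersection number of $\Lambda$ with $\omega$. Applying that of $\eta-\omega$ first gives $\Eul(\omega\circ\pi;K)$.

Next, let $q\colon\PP(h^*T^*Y\oplus\C)\to H$ be the projective completion, and $\zeta=c_1(\OO(1))$. Since $\sigma$ is linear on the fibres, it extends to a section of $\T^\vee(1)$. Its zeros at infinity have an image of dimension less than $p$ in $\PP(T^*Y\oplus\C)$. Therefore the direct image of its top Chern class is the closure of $\Lambda$, and
\[s(\Lambda)=h_*q_*\Big(\frac{Q(\zeta)}{1-\zeta}\Big),\qquad Q(\zeta)=\sum_ic_i(\T^\vee)\zeta^{m-i}.\]
The polynomial $(Q(\zeta)-Q(1))/(1-\zeta)$ has degree less than $p$ in $\zeta$, so $q_*$ kills it. Hence $s(\Lambda)=c(T^*Y)^{-1}\cap h_*(c(\T^\vee)\cap[H])$. By (I3), we get $c_*(\alpha')=h_*(c(\T)\cap[H])$.

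It remains to show that $\alpha'=\alpha$. Take the coordinates of (b), and put $\delta=\prod_i\delta_i$ and $\rho=\sum_i|y_i|^{2\delta/\delta_i}$. Then
\[(\partial\rho\circ\pi)(\mathbf e_y)=\delta\rho>0\quad\text{outside }h^{-1}(y).\]
Choose a Hermitian metric on $\T$. The linear homotopy from $\partial\rho\circ\pi$ to $\langle\,\cdot\,,\mathbf e_y\rangle$ has no zeros outside the compact set $h^{-1}(y)$. The antilinear isomorphism $\T\to\T^\vee$ multiplies Euler numbers by $(-1)^m$. So, for $K=\{\rho\leq\varepsilon\}$ with $\varepsilon$ small, (I1) and (\ref{EqIndex}) give
\[\alpha'(y)=\chi(K,\alpha')=(-1)^m\Eul(\partial\rho\circ\pi;K)=\Eul(\mathbf e_y).\qedhere\]
\end{proof}

\subsection*{How to extend the tangent bundle}
Let $f\colon M\to Y$ be finite and stable. For $(Z,y)\in H_k(f)$, the scheme $Z$ is contained in the scheme-theoretic fibre over $y$, because this is a closed condition. Hence $f^*TY|_Z=T_yY\otimes\OO_Z$, and there is a morphism of vector bundles on $H_k(f)$,
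\begin{equation}\label{EqStab}
h_k^*TY\oplus TM^{[k]}\longrightarrow(f^*TY)^{[k]},\qquad(v,\xi)\longmapsto df(\xi)-v .
\end{equation}
By Mather's criterion, every vector field along the multi-germ of $f$ over $y$ has the form $df(\xi)-\theta\circ f$, with $\xi$ a vector field on $M$ and $\theta$ one on $Y$. The restriction of $\theta\circ f$ to $Z$ is the constant $\theta(y)$. Therefore (\ref{EqStab}) is surjective, and its kernel $\T_k$ is a vector bundle of rank $p+kn-kp=n_k$. Let $\pi\colon\T_k\to h_k^*TY$ be the first projection.

At a reduced scheme $Z=\{x_1,\dots,x_k\}$, the map (\ref{EqStab}) is the differential of the equations $f(x_i)=y$. So $C_k(f)$ is a manifold of dimension $n_k$, open in $H_k(f)$, and $\T_k$ restricts to its tangent bundle.

\begin{propo}\label{PropKey}
The data $(H_k(f),h_k,\T_k,\pi)$ satisfy the hypotheses of Proposition \ref{Criterion}, and $\alpha=\binom{\nu_f}{k}$.
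\end{propo}

\begin{proof}
If $df(\xi)=\theta\circ f$, then $(Z,y)\mapsto(\theta(y),\xi|_Z)$ is a section of $\T_k$, and $\pi$ maps it to $\theta$. The values of the liftable vector fields $\theta$ span the tangent spaces to the strata by stable types. This proves (a).

Fix $y\in Y$. Choose coordinates centred at $y$ and at each point of $f^{-1}(y)$ in which the multi-germ of $f$ is weighted-homogeneous. The Euler fields of the source and the target are $f$-related, so they give a section $\mathbf e_y$ as in (b).

The zeros of $\mathbf e_y$ lie over $y$. A point $(Z,y)$ is a zero if and only if, at each point of the support of $Z$, the Euler field $\sum_iw_ix_i\partial/\partial x_i$ restricts to zero on $Z$. Since all $w_i$ are nonzero, this says that all the coordinates $x_i$ belong to the ideal of $Z$, that is, $Z$ is reduced.

So the zeros are the $\binom{\nu_f(y)}{k}$ subsets of $f^{-1}(y)$ with $k$ elements, and they lie in the manifold $C_k(f)$. Near each of them, $\mathbf e_y$ is the restriction to a submanifold of a linear vector field on $M^k$ with positive eigenvalues. Each zero is therefore nondegenerate, and has index one.
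\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClass}]
By Propositions \ref{Criterion} and \ref{PropKey},
\[c_*\binom{\nu_f}{k}=h_{k*}\big(c(\T_k)\cap[H_k(f)]\big).\]
By (\ref{EqStab}), $c(\T_k)=h_k^*c(TY)\,c(TM^{[k]})/c((f^*TY)^{[k]})$. The projection formula finishes the proof.
\end{proof}

\section{Proofs of the formulas}\label{SecProofs}

The bundle $\T_k$ exists only where the map is stable, but the section $\Phi$ of Section \ref{SecResults} is defined for every map. This lets us pass from $F_t$ to $F$.

\subsection*{From the perturbation to the germ}
Let $\Phi_t(L,\omega)$, $s_t$ and $D_t$ be defined by $F_t$. We take $z$ in a small ball, and then $K$ and $t$ so small that the fibres of $F_t$ over $K$ lie in a smaller ball. The zero sets of the $\Phi_t$ over $K$ then stay in a fixed compact set. Put $\alpha_t=\binom{\nu_{F_t}}{k}$.

\begin{lem}\label{LemPhi}
Let $t\neq0$, and let $L$ be an affine subspace of codimension $j\leq n_k$ which is transverse to the strata of $F_t$ near $K$. If $\Phi_t(L,\omega)$ has no zeros over $\partial K$, then $\omega$ misses $\CC(\alpha_t|_L)$ over $\partial K$, and
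\[\Eul\big(\Phi_t(L,\omega);K\big)=(-1)^{n_k-j}\,I(\alpha_t|_L,\omega;K\cap L).\]
\end{lem}

\begin{proof}
The restriction $F'\colon F_t^{-1}(L)\to L$ is stable, and its multi-germs are those of $F_t$ up to trivial unfolding. Its fibres are contained in the spaces $\C^r\times\{u\}$, so $H_k(F')$ is a subspace of $W_L$. The $u$-components of (\ref{EqStab}) only say that the $u$-component of $\xi$ is $v''$. Eliminating them, the argument given for (\ref{EqStab}) shows that $D_t$ is surjective at every zero of $s_t$, and that its kernel on $H_k(F')$ is the bundle $\T_k$ of $F'$.

We claim that the localised top Chern class of $s_t$ is $[H_k(F')]$. Decompose $(\C^r)^{[k]}$ into manifolds: the open set of reduced schemes, the smooth part of its complement, the smooth part of what remains, and so on. The flow of a holomorphic vector field $\xi$ defined near $Z$ preserves this decomposition. At a zero $(Z,y)$ of $s_t$, the derivative of $s_t$ along this flow, combined with the translation by $v\in TL$, is $D_t(v,\xi|_Z)$. Hence, for each manifold $\Sigma$ of the decomposition, $s_t$ is transverse to the zero section on $\Sigma\times L$. It follows that the zeros with $Z$ non-reduced form a set of dimension less than $n_k-j$, and that the zero scheme is smooth along $C_k(F')$. This proves the claim.

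We may therefore compute the Euler number using only the second component $\beta\circ D_t+c\,\omega$, over $H_k(F')$. Since $D_t$ is surjective, its zeros lie in the chart $c=1$, which is the total space of $B^\vee$. The exact sequence $0\to B^\vee\to A^\vee\to\T_k^\vee\to0$ shows that its Euler number is that of the section $\omega\circ\pi$ of $\T_k^\vee$. Now apply (\ref{EqIndex}) and Proposition \ref{PropKey}.
\end{proof}

\subsection*{Weighted-homogeneous germs}

\begin{proof}[Proof of Theorem \ref{ThmWeights}]
Take $L=\C^p$, $\delta=\prod_i d_i$ and $\rho=\sum_i|y_i|^{2\delta/d_i}$. Write $\Phi_t=\Phi_t(L,\partial\rho)$.

The section $\Phi_0$ has no zeros over $y\neq0$. Indeed, $F$ is stable there, so $D$ is surjective and a zero must have $c\neq0$. The Euler fields of $F$ give an element of $\ker D$, and the second component of $\Phi_0$ takes the value $c\,\delta\rho(y)\neq0$ on it.

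Hence the zero set of $\Phi_0$ is compact, and $\Phi_t$ has no zeros over $\partial K$ for small $t$. By homotopy invariance, Lemma \ref{LemPhi}, (I1) and (\ref{EqEuler}),
\[\Eul(\Phi_0)=\Eul(\Phi_t;K)=(-1)^{n_k}\chi(K,\alpha_t)=b_k(F).\]

The grading gives an action of $\C^*$ on $P_L$ with compact fixed locus, and $\Phi_0$ is equivariant for the unit circle. Apply the localisation theorem, on an equivariant resolution of $P_L$, to the compactly supported class $\Phi_0^*(\text{Thom class})$. It identifies $\Eul(\Phi_0)$ with the equivariant integral of the top Chern class of $B\oplus A^\vee(1)$. Since $\operatorname{rank}A-\operatorname{rank}B=n_k$, integration along the fibres of $P_L\to W_L$ takes the top Chern class of $A^\vee(1)$ to $c_{n_k}(A^\vee-B^\vee)$. Thus
\begin{equation}\label{EqIntegral}
b_k(F)=(-1)^{n_k}\int_{(\C^r)^{[k]}\times\C^p}c_{\rm top}(B)\,c_{n_k}(A-B).
\end{equation}

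The right hand side no longer involves $F$, and it is defined for the whole torus $(\C^*)^r\times(\C^*)^p$. It is a Laurent polynomial in $w$ and $d$, as one sees by pushing forward to $\big((\C^r)^k/\mathfrak S_k\big)\times\C^p$. It specialises to the integral for our one-parameter subgroup.

The fixed points of the torus are the pairs $(I_\lambda,0)$, with equivariant multiplicities $m_\lambda(w)/(d_1\cdots d_p)$. At such a point, the weights of $B$ are the $d_j-\gamma\cdot w$, with $j\leq r+\ell$ and $\gamma\in\lambda$. Those of $A$ are $d_1,\dots,d_p$ and the $w_i-\gamma\cdot w$. So $c(A-B)$ restricts to $C_\lambda$, and localisation turns (\ref{EqIntegral}) into the stated sum.
\end{proof}

\subsection*{Arbitrary germs}
The next argument follows the pattern of the classical L\^e--Greuel formula \cite[Chapter 5]{Looijenga}.

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
Since the $g_i$ are generic, each $L_j$ is transverse to the strata of $F$ in a punctured neighbourhood of $0$. By the curve selection lemma, the stratified critical points of $g_{j+1}|_{L_j}$ near $0$ lie on $L_{j+1}$, so there are none apart from $0$.

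Let $y\in L_j$ be small and nonzero. Over $y$, the map $D$ is surjective at the zeros of $s$, and the projection of $\ker D$ to $TL_j$ contains the tangent space to the stratum in $L_j$. So $\Phi(L_j,dg_{j+1})$ has no zeros over $y$, and its zero set is compact. This proves the finiteness. The rank of the bundle equals the dimension of $P_{L_j}$, so the Riemann--Roch theorem with supports \cite[\S18.3]{Fulton} gives
\[\kappa_j:=\sum_i(-1)^i\dim\mathbb H^i(\mathcal K_j^\bullet)=\Eul\big(\Phi(L_j,dg_{j+1})\big).\]

Let $K$ be a small round ball, and let $\eta>0$ be much smaller than its radius. Then choose $t\neq0$ and generic constants $c_i$, all much smaller than $\eta$. Put
\[L_j'=\{g_1=c_1,\dots,g_j=c_j\},\qquad N_j=K\cap L_j'.\]
The $L_j'$ are transverse to the strata of $F_t$. Deform $F$ to $F_t$ and translate $L_j$ to $L_j'$. No zeros cross $\partial K$, so by Lemma \ref{LemPhi}
\[(-1)^{n_k-j}\kappa_j=I(\alpha_t|_{L_j'},dg_{j+1};N_j).\]

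We claim that this number is $\chi(N_j,\alpha_t)-\chi(N_{j+1},\alpha_t)$. The part of $N_j$ where $|g_{j+1}|>\eta$ contributes zero to $\chi(N_j,\alpha_t)$. This is true before the deformation, by the local conic structure, and the deformation is trivial on that part, by Thom's isotopy lemma.

On the remaining part, $g_{j+1}$ is a proper map to the disc of radius $\eta$, with no stratified critical points on or near $\partial K$. Its critical set is compact and analytic, hence finite. The general fibre is $N_{j+1}$. The weighted Euler characteristic of a special fibre exceeds that of $N_{j+1}$ by the sum of $\alpha_t(y)-\chi(G_y,\alpha_t)$ over its critical points $y$. The claim now follows from (I2).

The support of $\alpha_t$ has dimension at most $n_k$, so $N_{n_k+1}$ misses it. Summing over $j$ gives $\chi(K,\alpha_t)=\sum_{j=0}^{n_k}(-1)^{n_k-j}\kappa_j$, and we conclude by (\ref{EqEuler}).
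\end{proof}

\subsection*{Discriminants}

\begin{proof}[Proof of Theorem \ref{ThmDisc}]
Let $f$ be a stable map with $n\geq p$, finite on its critical set, with target $Y$ and discriminant $\Delta$. The liftable vector fields form the kernel of the surjection $TY\to f_*\coker(df)$. They are the fields tangent to $\Delta$, and they form a vector bundle $\T$ of rank $p$ \cite[Chapter 6]{Looijenga}.

Proposition \ref{Criterion} applies to $H=Y$, with $\mathbf e_y$ an Euler field. If $y\notin\Delta$, then $\alpha(y)=1$. If $y\in\Delta$, let $G$ be a weighted-homogeneous local equation of $\Delta$. The section $dG/G$ of $\T^\vee$ takes a nonzero constant value on $\mathbf e_y$, so $\mathbf e_y$ has no zeros and $\alpha(y)=0$. Thus $\alpha$ is the characteristic function of $Y\setminus\Delta$, in agreement with \cite{Liao}. For $f=F_t$ we have $\chi(K,\alpha)=(-1)^p\mu_\Delta(F)$.

Choose a stable unfolding $\mathcal F$ of $F$ by monomial vector fields, with parameters $t\in\C^N$. It is equivariant for the circle, with weights of any sign on $\C^N$. Let $A$ be its bundle of liftable vector fields, $B=T\C^N$, and $D\colon A\to B$ the projection. Near a point where $F_t$ is stable, $\mathcal F$ is a trivial unfolding of $F_t$. There $D$ is surjective, and its kernel is the bundle $\T$ of $F_t$.

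Let $\rho$ be as in the proof of Theorem \ref{ThmWeights}, and consider the sections $\beta\circ D+c\,\partial\rho$ of $A^\vee(1)$ over $K\times\{t\}\times\PP^N$. For $t=0$ their zeros lie over $y=0$, because of the Euler field of $F$. For generic $t$, their Euler number is $\Eul(\partial\rho\circ\pi;K)=\mu_\Delta(F)$, by (\ref{EqIndex}) and (I1). The same homotopy and localisation as before give
\[\mu_\Delta(F)=\frac{c_p(A^\vee-B^\vee)|_0}{d_1\cdots d_p}.\]

It remains to find the weights of $A-B$ at the origin. The critical sets of $F$ and $\mathcal F$ have the expected codimension $n-p+1$. So $\coker(dF)$ and $\coker(d\mathcal F)$ are Cohen--Macaulay, and are resolved by their Buchsbaum--Rim complexes. In particular, the Hilbert series of $\coker(dF)$ is $R(\tau)/\prod_j(1-\tau^{w_j})$, and the parameters form a regular sequence on $\coker(d\mathcal F)$. Restricting to $t=0$, we obtain an equivariant exact sequence of $\OO_{\C^p,0}$-modules
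\[0\to A\to T\C^p\oplus B\to\coker(dF)\to0 .\]
It shows that the expression in the statement equals $\sum_eq_e\tau^e$, where $q_e$ is the number of generators of degree $e$ of $A$, minus that of $B$. A generator of degree $e$ contributes the weight $e$ to the dual fibre. Hence $c(A^\vee-B^\vee)|_0=\prod_e(1+ea)^{q_e}$.
\end{proof}

\section{Examples of corank two}

We illustrate Theorem \ref{ThmWeights} on germs $(\C^n,0)\to(\C^{n+1},0)$ with $w=(1,1)$ and $(d_1,d_2,d_3)=(2,2,3)$. This family contains two of Sharland's germs \cite{Sharland}, whose image Milnor numbers served as input data in \cite{PP}. Put
\[\sigma=d_4\cdots d_{n+1},\qquad U=\prod_{i\geq4}(1+d_ia),\qquad P(x)=(2-x)^2(3-x).\]
We evaluate the sum at $w=(1+\epsilon,1-\epsilon)$ by means of (\ref{EqPlane}), and let $\epsilon$ tend to $0$.

For $k=2$ the two terms combine into a difference quotient, whose limit is
\[b_2=\frac{(-1)^{n-1}}{\sigma}\Big[\frac{U}{1+2a}\Big(\frac72+2a-\frac{2a}{1+a}-\frac{a}{1+2a}\Big)\Big]_{n-1}.\]
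For $k=3$ and $4$, the staircases contained in an axis contribute zero, since $P(2w_i)$ vanishes to order two and $m_\lambda$ has a simple pole. The $2\times2$ square contributes zero because $P(w_1+w_2)=0$. For $k=3$ this leaves one staircase, with $m_\lambda\to1$ and $P(w_1)P(w_2)\to4$. For $k=4$ it leaves two, and for each of them $m_\lambda P(w_1)P(w_2)P(2w_i)\to1/2$. Therefore
\[b_3=\frac{4(-1)^{n}}{\sigma}\Big[\frac{U}{(1+a)^2(1+2a)^2}\Big]_{n-2},\qquad
b_4=\frac{(-1)^{n-1}}{\sigma}\Big[\frac{U(1-a)^2}{(1+a)^3(1+2a)^2}\Big]_{n-3}.\]

The germs $\hat B_3$ and $\hat P_1$ have local algebra $\C[z_1,z_2]/(z_1^2,z_2^2)$, so $b_k=0$ for $k\geq5$. The values are in Table \ref{TableSharland}. Their sums agree with the image Milnor numbers recorded in \cite{Sharland,PP}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{ccccccc}
Germ & $n$ & $d_4,\dots,d_{n+1}$ & $b_2$ & $b_3$ & $b_4$ & $\mu_I$\\
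\hline
$\hat B_3$ & 3 & $1$ & 12 & 20 & 1 & 33\\
$\hat P_1$ & 5 & $1,1,2$ & 1 & 16 & 7 & 24\\
\hline
\end{tabular}
\end{center}
\caption{Vanishing homology of two germs of corank two.}\label{TableSharland}
\end{table}

\end{document}
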